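\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\taumin}{\tau_{\min}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

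\title[Measure estimation on manifolds by local averages]{Measure estimation on manifolds by local averages: a short proof of the minimax rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider i.i.d.\ noisy observations of a probability measure carried by an unknown $d$-dimensional $\mathcal C^k$ submanifold of $\R^D$, with a density of Besov regularity $0<s\le k-1$. Divol showed that this measure can be estimated in the Wasserstein distance $W_p$ at the same rate as a density on a $d$-dimensional cube. We give a short proof of this result for all $1\le p<\infty$, with no additional logarithm and with constants that do not depend on $D$. The estimator is explicit. In a bounded number of rough charts, it pushes a Euclidean kernel density estimator forward by a local average of the observations. Neither local polynomial fitting nor an estimate of the volume measure is needed. The proof also allows bounded noise of any size and in any direction.
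\end{abstract}

\maketitle

\section{Introduction}

Without structural assumptions, the number of observations needed to estimate a probability distribution on $\R^D$ grows exponentially with $D$. A common assumption is that the data lie near a submanifold $M$ of small dimension $d$. In this setting one knows how to estimate $M$ itself \cite{GPVW,AL}, a density on a given $M$ \cite{Pel}, and the value of a density at a point of an unknown $M$ \cite{BH}. Estimating the whole distribution $\mu$ calls for a loss that tolerates errors in the support, such as the Wasserstein distance $W_p$.

Niles-Weed and Berthet \cite{NWB} found the rates for this loss when $\mu$ has a smooth density on a cube. Divol \cite{Div} extended them to an unknown $\mathcal C^k$ manifold. If the density is bounded above and below and belongs to $B^s_{p,q}(M)$ with $0<s\le k-1$, he obtains from $n$ observations the rate
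\begin{equation}\label{eq:rate}
a_n=\begin{cases}
n^{-\frac{s+1}{2s+d}}&\text{if }d\ge3,\\
n^{-\frac12}(\log n)^{\frac12}&\text{if }d=2,\\
n^{-\frac12}&\text{if }d=1,
\end{cases}
\end{equation}
which is minimax up to the logarithm for $d=2$. Noise normal to $M$, of size $\gamma\lesssim(\log n/n)^{2/d}$, adds a term $\gamma$. His proof first analyzes a kernel estimator on a known manifold, using a symmetrization argument and the Green function of $M$. It then estimates the volume measure by gluing the local polynomial patches of Aamari and Levrard \cite{AL} at scale $(\log n/n)^{1/d}$. This requires fine estimates on their tangent spaces and Jacobians.

Other estimators have since been shown to reach this exponent. Tang and Yang \cite{TY} combine locally fitted generative models through a partition of unity. St\'ephanovitch, Aamari and Levrard \cite{SAL} and St\'ephanovitch \cite{Ste} use minimum distance estimators, together with interpolation inequalities between H\"older integral probability metrics. Diffusion models are treated in \cite{ADR,FSLN}. Among Wasserstein losses, these results concern $W_1$, and they hold up to additional factors in the rate. Tian and Shen \cite{TS} obtain the exponent for $W_2$ without logarithms, for laws generated by a regular transport map.

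We give a short proof of the rate \eqref{eq:rate} on the whole model of \cite{Div}, by means of a simpler estimator. It rests on two observations.

First, \emph{a local average locates the manifold well enough}. Take a kernel of high order and of bandwidth $h=n^{-1/(2s+d)}$, so that a density is estimated with error $h^s$. The Nadaraya--Watson average \cite{Nad,Wat} of the observations involves only points within $O(h)$ of its target. Its error is therefore $h\cdot h^s$, which is the precision we need.

Second, \emph{rough charts of constant size suffice, if one estimates the density of the coordinates}. This density already contains the Jacobian of the chart, so the volume measure never appears. Since the partition of unity has a bounded Lipschitz constant, an error in position produces an error in mass of the same order. All bias and variance computations then take place in $\R^d$.

Several ingredients come from earlier work. Gluing local estimators by a partition of unity of fixed scale is the architecture of \cite{TY}. Kernels with a small negative part are used in \cite{Div}. The comparison of $W_p$ with a negative Sobolev norm is found in \cite{DNS,Pey,Led}, and we claim no novelty for the short proof that we include. Bounding fluctuations through a Poisson equation follows \cite{AST,Div}, although we only use the flat fundamental solution. The lower bound is the usual Assouad construction, as in \cite{NWB,Div}.

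Section \ref{sec:prelim} describes the model. Section \ref{sec:estimator} defines the estimator and states the main theorem, whose upper bounds are proved in Section \ref{sec:proofs}. The appendices contain the construction of the charts, the transport inequality, the lower bound and the construction of the kernel.

\section{Preliminaries}\label{sec:prelim}

We fix integers $1\le d\le D$ and $k\ge2$, exponents $0<s\le k-1$, $1\le p<\infty$, $1\le q\le\infty$, and positive numbers $\taumin,L_k,L_s$ and $\fmin<\fmax$. The symbols $\lesssim$, $O(\cdot)$, $c$ and $C$ hide constants that depend on these parameters, \emph{except $D$}. We write $p^*$ for the conjugate exponent of $p$. The open ball of $\R^D$ with center $x$ and radius $\rho$ is $\BB(x,\rho)$, and $B_\rho$ is the open ball of radius $\rho$ about the origin of $\R^d$. Differentials are measured in operator norm, and $\Jac\Phi=\det(d\Phi^\top d\Phi)^{1/2}$.

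\subsection{Regularity of manifolds}

For a submanifold $M$ and $y\in M$, let $\pi_y$ be the orthogonal projection on the tangent space $T_yM$. Let $r_0=(\taumin\wedge L_k)/4$.

\begin{definition}
The class $\MM^k_d$ consists of the closed, connected, smooth $d$-dimensional submanifolds $M\subset\R^D$ without boundary, of reach at least $\taumin$, with the following property. For each $y\in M$, the map $x\in M\mapsto\pi_y(x-y)$ has a local inverse $\Psi_y$ with $\Psi_y(0)=y$. This inverse is defined on the ball of radius $r_0$ in $T_yM$, and its differentials of orders $1,\dots,k$ are bounded by $L_k$.
\end{definition}

The reach is used only through Federer's inequality \cite[Theorem 4.18]{Fed}:
\begin{equation}\label{eq:federer}
\dist(x-y,T_yM)\le\frac{|x-y|^2}{2\taumin},\qquad x,y\in M.
\end{equation}
The map $\Psi_y$ is $L_k$-Lipschitz and its inverse is $1$-Lipschitz. Hence the volume measure satisfies
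\begin{equation}\label{eq:volume}
\vol_M(\BB(y,\rho))\gtrsim\rho^d,\qquad y\in M,\ \rho\le r_0.
\end{equation}

\subsection{Besov spaces on manifolds}

As in \cite{Div}, the space $H^k_p(M)$ is the completion of $\mathcal C^\infty(M)$ for the norm
\[
\|f\|_{H^k_p(M)}=\max_{0\le l\le k}\Big(\int_M\|d^l(f\circ\Psi_y)(0)\|^p\dd\vol_M(y)\Big)^{1/p},
\]
and $B^s_{p,q}(M)=(L_p(M),H^k_p(M))_{s/k,q}$. That is, $\|f\|_{B^s_{p,q}(M)}$ is the $L_q(\mathrm dt/t)$ norm of $t^{-s/k}\mathsf K(t,f)$, where
\[
\mathsf K(t,f)=\inf\{\|f_0\|_{L_p(M)}+t\|f_1\|_{H^k_p(M)}:\ f=f_0+f_1\}.
\]
As $\mathsf K(\cdot,f)$ is nondecreasing, $\mathsf K(t,f)\lesssim t^{s/k}\|f\|_{B^s_{p,q}(M)}$. Thus, if $\|f\|_{B^s_{p,q}(M)}\le L_s$, then for each $h>0$ we can write
\begin{equation}\label{eq:besov}
f=f_0+f_1,\qquad f_1\in\mathcal C^\infty(M),\qquad\|f_0\|_{L_p(M)}+h^k\|f_1\|_{H^k_p(M)}\lesssim h^s.
\end{equation}

\subsection{Wasserstein distances and negative Sobolev norms}

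For two measures on $\R^D$ of equal mass, $W_p^p$ is the infimum of $\int|x-y|^p\dd\pi(x,y)$ over their couplings $\pi$. We write $|\lambda|$ for the mass of a measure $\lambda$, and $\Phi_\#\lambda$ for its image by a map $\Phi$. The following inequality is proved in Appendix \ref{app:transport}.

\begin{proposition}\label{prop:transport}
Let $\mu,\nu$ be probability measures on a compact submanifold $M$, with $\mu\ll\vol_M$. Assume that $|\int\phi\dd(\mu-\nu)|\le\Delta\|\nabla\phi\|_{L_{p^*}(\mu)}$ for every Lipschitz function $\phi$ on $M$. Then $W_p(\mu,\nu)\le p\Delta$.
\end{proposition}

\subsection{Statistical model}

\begin{definition}
For $M\in\MM^k_d$, let $\QQ^s(M)$ be the set of probability measures $\mu=f\cdot\vol_M$ with $\fmin\le f\le\fmax$ and $\|f\|_{B^s_{p,q}(M)}\le L_s$. An observation with noise level $\gamma\ge0$ is a random variable $X=Y+Z$, where $Y\sim\mu$ and $|Z|\le\gamma$. The joint law of $(Y,Z)$ is otherwise arbitrary.
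\end{definition}

The tubular noise model of \cite{Div} is the special case $Z\perp T_YM$. In our model $|\vol_M|\le1/\fmin$. By \eqref{eq:volume}, a $\rho$-separated subset of $M$ therefore has $O(\rho^{-d})$ points when $\rho\le r_0$. As $M$ is closed and connected, it follows that $M$ is compact and that $\diam M\lesssim1$.

\section{Kernel estimation on an unknown manifold}\label{sec:estimator}

We assume that there are $2n$ i.i.d.\ observations, with $n\ge2$, which affects only the constants. We split them into a pilot sample $X_1',\dots,X_n'$ and a main sample $X_1,\dots,X_n$. Fix a kernel $K:\R^d\to\R$, depending only on the parameters of the model, with the following properties.
\begin{itemize}
\item \textbf{Condition $A$:} $K$ is smooth and supported in $B_1$.
\item \textbf{Condition $B$:} $\int KQ=Q(0)$ for every polynomial $Q$ of degree at most $3k$.
\item \textbf{Condition $C$:} the negative part of $K$ satisfies $\int K_-\le\fmin/(4\fmax)$.
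\end{itemize}
Such a kernel is built in Appendix \ref{app:kernel}. We set $K_h=h^{-d}K(\cdot/h)$.

The pilot sample serves only to choose coordinates at a constant scale $r$. Let $x_1,\dots,x_N$ be a maximal $r$-separated subset of it, chosen greedily. For each $j$, apply $d$ steps of the Gram--Schmidt procedure with pivoting to the set
\[
S_j=\{X_i'-x_j:\ |X_i'-x_j|\le r\}.
\]
That is, given $e_1,\dots,e_{l-1}$, project $S_j$ on their orthogonal complement and normalize the longest projection to get $e_l$. If all projections vanish, take any unit vector of the complement. Define on $\R^D$ the coordinates and the cutoff functions
\[
P_j(x)=(\langle x-x_j,e_l\rangle)_{1\le l\le d},\qquad\theta_j(x)=(3r-|x-x_j|)_+,\qquad\chi_j=\frac{\theta_j}{\max(r,\sum_i\theta_i)}.
\]

\begin{lemma}[Rough charts]\label{lem:charts}
There is a constant $0<r\le1/4$ such that, if $\gamma\le r^2$, the following hold with probability at least $1-Ce^{-cn}$.
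\begin{enumerate}[label=(\roman*)]
\item We have $N\lesssim1$, and the balls $\BB(x_j,2r)$ cover $M$. In particular, $\sum_j\chi_j=1$ on $M$, and each $\chi_j:\R^D\to[0,1]$ is $O(1)$-Lipschitz.
\item For each $j$ there is a map $\Phi_j:B_{7r}\to M$ with $P_j\circ\Phi_j=\id$, and $\Phi_j(P_jy)=y$ for all $y\in M\cap\BB(x_j,7r)$. Its differentials of orders $1,\dots,k$ are $O(1)$, and
\[
|u|\le|\Phi_j(u)-x_j|\le|u|+r,\qquad1\le\Jac\Phi_j\le2.
\]
\item Every Lipschitz function $\phi$ on $M$ with $\int\phi\dd\mu=0$ satisfies $\|\phi\|_{L_{p^*}(M)}\lesssim\|\nabla\phi\|_{L_{p^*}(M)}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:charts}, and $r$ is fixed from now on. Let $I_j=\{i:|X_i-x_j|<6r\}$. For $u\in B_{3r}$, define the kernel density estimator and, where it is nonzero, the local average
\begin{equation}\label{eq:def}
\hat g_j(u)=\frac1n\sum_{i\in I_j}K_h(u-P_jX_i),\qquad\hat\Phi_j(u)=\frac{\sum_{i\in I_j}K_h(u-P_jX_i)\,X_i}{\sum_{i\in I_j}K_h(u-P_jX_i)}.
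\end{equation}
Let $t_0=\fmin/8$. Set $\omega_j=(\chi_j\circ\hat\Phi_j)\,\hat g_j$ on $\{u\in B_{3r}:\hat g_j(u)\ge t_0\}$, and $\omega_j=0$ elsewhere. Our estimator is the probability measure
\begin{equation}\label{eq:estimator}
\hat\mu_h=\frac{\hat\lambda}{|\hat\lambda|},\qquad\text{where}\quad\hat\lambda=\sum_{j=1}^N(\hat\Phi_j)_\#(\omega_j(u)\dd u).
\end{equation}
If $\hat\lambda=0$, we set $\hat\mu_h=\delta_{x_1}$.

\begin{theorem}\label{thm:main}
There is a constant $0<\kappa\le1$ such that the following holds for all $M\in\MM^k_d$ and $\mu\in\QQ^s(M)$.
\begin{enumerate}[label=(\roman*)]
\item If $h\ge n^{-1/(2s+d)}$ and $\gamma\le\kappa h$, then
\[
\big(\E\,W_p^p(\hat\mu_h,\mu)\big)^{1/p}\lesssim\gamma+h^{s+1}+a_n.
\]
\item In particular, for $h=n^{-1/(2s+d)}$ and $\gamma\lesssim(\log n/n)^{2/d}$,
\begin{equation}\label{eq:main}
\E\,W_p(\hat\mu_h,\mu)\lesssim\gamma+a_n.
\end{equation}
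The same bound holds for every $\gamma\ge0$ if $h=\max(n^{-1/(2s+d)},\gamma/\kappa)$.
\item Assume that the constant density $f_*=1/|\vol_M|$ satisfies $2\fmin\le f_*\le\fmax/2$ and $\|f_*\|_{B^s_{p,q}(M)}\le L_s/2$. Then, even if $M$ is known and $\gamma=0$, every estimator $\hat\mu$ satisfies
\[
\sup_{\mu\in\QQ^s(M)}\E\,W_p(\hat\mu,\mu)\gtrsim\max\big(n^{-\frac{s+1}{2s+d}},\,n^{-\frac12}\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the numbering of the arXiv version of \cite{Div}, inequality \eqref{eq:main} is the risk bound of Theorem 3.8(iii), obtained here with a different estimator. For $\gamma=0$ it also gives the rate of Theorem 3.1(iii), where $M$ is known. Our item (iii) gives the lower bound of Theorem 3.1(iv): its assumption holds for any fixed $M$ once $\fmin$ is small and $\fmax,L_s$ are large.

Items (i) and (ii) of Theorem 3.8 are steps in the analysis of the particular estimator of \cite{Div}, namely its nonnegativity and its closeness to an estimator that knows $M$. We need neither step, since $\hat\mu_h$ is nonnegative by construction and is compared directly with $\mu$. We do not address the separate problem of estimating $\vol_M$.
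\end{remark}

\section{Proof of the main theorem}\label{sec:proofs}

The measure $\hat\mu_h$ is carried by the balls $\BB(x_j,3r)$, whose centers are within $\gamma$ of $M$. So we always have
\begin{equation}\label{eq:trivial}
W_p(\hat\mu_h,\mu)\lesssim1+\gamma.
\end{equation}
To prove (i), we may therefore assume that $\gamma\le\kappa h\le h\le r^2$. We may also condition on a pilot sample for which Lemma \ref{lem:charts} holds, because the other pilot samples contribute $O(e^{-cn})=O(a_n^p)$ to $\E W_p^p$. We will often use that $(nh^d)^{-1/2}\le h^s\le1$. Write $\eps=\gamma+h^{s+1}+a_n$, and let $\|\cdot\|_p$ be the norm of $L_p(B_{3r})$.

We first work in one chart and drop the index $j$ from $P,\Phi,\hat g,\hat\Phi$. For an observation $X=Y+Z$, let
\[
U=PY,\qquad V=PX-PY,\qquad A=\{Y\in\Phi(B_{4r})\}.
\]
Then $|V|\le\gamma$. On $A$ we have $Y=\Phi(U)$, and the law of $U$ restricted to $A$ has the density
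\[
g=(f\circ\Phi)\Jac\Phi\quad\text{on }B_{4r},\qquad\fmin\le g\le2\fmax.
\]
We extend $g$ by zero outside $B_{4r}$.

Suppose that $u\in B_{3r}$ and $K_h(u-PX)\ne0$. Then $|U-u|\le2h$, so $U\in B_{4r}$. If $|X-x_j|<6r$, Lemma \ref{lem:charts}(ii) gives $Y=\Phi(U)$, so $A$ holds. Conversely, $A$ implies $|X-x_j|<5r+\gamma<6r$. We can thus replace the condition $i\in I_j$ by the event $A_i$ in \eqref{eq:def}, and write
\begin{equation}\label{eq:sums}
\begin{split}
\hat g(u)&=\frac1n\sum_{i=1}^n\ones_{A_i}K_h(u-U_i-V_i),\\
\hat m(u)&:=\frac1n\sum_{i=1}^n\ones_{A_i}K_h(u-U_i-V_i)\,(X_i-\Phi(u)).
\end{split}
\end{equation}
Note that $\hat m=\hat g\,(\hat\Phi-\Phi)$ wherever $\hat g\ne0$. The summands vanish outside the event $A\cap\{|U-u|\le2h\}$. This event has probability $O(h^d)$, and on it $|X-\Phi(u)|\lesssim h$.

By a \emph{test function} we mean a Lipschitz function on $\R^d$ that vanishes outside $B_{3r}$. The next proposition contains all the statistical estimates.

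\begin{proposition}\label{prop:flat}
If $\kappa$ is small enough, there is a random vector field $w$ on $B_{3r}$ such that $\int\psi\,(\hat g-g)=\int\nabla\psi\cdot w$ for every test function $\psi$, and
\[
\E\|\hat m\|_p^p+\E\|w\|_p^p+\E\|\hat g\,\ones\{\hat g<t_0\}\|_p^p\lesssim\eps^p.
\]
\end{proposition}

We prove it in the next two subsections.

\subsection{Bias of the kernel estimators}

The regularity of $f$ is used only in the following lemma.

\begin{lemma}\label{lem:taylor}
There are polynomials $Q_u$, $u\in B_{3r}$, of degree at most $2k$, such that the remainder $R(u,z)=g(u-hz)-Q_u(z)$ satisfies $\|R(\cdot,z)\|_p\lesssim h^s$ for all $|z|\le1$.
\end{lemma}

\begin{proof}
Take $f_0,f_1$ from \eqref{eq:besov}, and let $F=f\circ\Phi$, $F_i=f_i\circ\Phi$ and $G=\Jac\Phi$. Near a point $u$, with $y=\Phi(u)$, we have $F_1=(f_1\circ\Psi_y)\circ\pi_y(\Phi-y)$. The chain rule gives $\|d^kF_1(u)\|\lesssim\max_{l\le k}\|d^l(f_1\circ\Psi_y)(0)\|$. By a change of variables,
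\[
\|F_0\|_{L_p(B_{4r})}+h^k\|d^kF_1\|_{L_p(B_{4r})}\lesssim h^s.
\]
Let $T_u$ be the Taylor polynomial at $0$ of $z\mapsto F_1(u-hz)$ of degree $k-1$. Let $\tilde T_u$ be that of $z\mapsto G(u-hz)$ of degree $k-2$, and set $Q_u=T_u\tilde T_u$. Evaluating functions at $u-hz$ and polynomials at $z$, we have
\[
R=F\,(G-\tilde T_u)+(F_0+F_1-T_u)\,\tilde T_u.
\]
The function $F$ is bounded, and $G$ has bounded derivatives up to order $k-1$. Taylor's formula gives
\[
|R(u,z)|\lesssim h^{k-1}+|F_0(u-hz)|+h^k\int_0^1\|d^kF_1(u-thz)\|\dd t.
\]
Take the $L_p$ norm in $u$, and use $s\le k-1$.
\end{proof}

\subsubsection*{The local average}
The kernel $K_h$ is $O(h^{-d})$, and its Lipschitz constant is $O(h^{-d-1})$. Removing the noise thus changes a summand of $\hat m(u)$ by $O(\gamma h^{-d})$, on an event of probability $O(h^d)$. Hence
\[
\E\hat m(u)=\int K(z)\,\big(\Phi(u-hz)-\Phi(u)\big)\,g(u-hz)\dd z+O(\gamma).
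\]
For $|z|\le1$, write $\Phi(u-hz)-\Phi(u)=H_u(z)+O(h^k)$, where $H_u$ is a polynomial of degree at most $k-1$ with $H_u(0)=0$ and $|H_u(z)|\lesssim h$. Condition $B$ gives $\int KH_uQ_u=0$. Therefore $|\E\hat m(u)|\lesssim\gamma+h^k+h\int|K(z)R(u,z)|\dd z$, and Lemma \ref{lem:taylor} yields
\begin{equation}\label{eq:bias_m}
\|\E\hat m\|_p\lesssim\gamma+h^{s+1}.
\end{equation}

\subsubsection*{The density}
For a test function $\psi$,
\[
\int\psi\,(\E\hat g-g)=\E\Big[\ones_A\int K(z)\big(\psi(U+V+hz)-\psi(U)\big)\dd z\Big].
\]
Integrate $\nabla\psi$ along the segment from $U$ to $U+hz$, and then along the segment from $U+hz$ to $U+V+hz$. After a change of variables, the right-hand side becomes $\int\nabla\psi\cdot(w_1+w_2)$, where
\[
w_1(u)=h\int_0^1\!\!\int zK(z)\,g(u-thz)\dd z\dd t,\qquad w_2(u)=\int_0^1\E\big[\ones_AK_h(u-U-tV)\,V\big]\dd t.
\]
By Condition $B$, we may replace $g(u-thz)$ by $R(u,tz)$ in $w_1$. Also, $|w_2|\lesssim\gamma$. So
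\begin{equation}\label{eq:bias_g}
\|w_1+w_2\|_p\lesssim h^{s+1}+\gamma.
\end{equation}
Finally, removing the noise changes $\E\hat g(u)$ by $O(\gamma/h)$. If $\kappa$ is small enough, Condition $C$ gives for all $u\in B_{3r}$
\begin{equation}\label{eq:positive}
\E\hat g(u)\ge\int K(z)g(u-hz)\dd z-C\kappa\ge\fmin-2\fmax\int K_--C\kappa\ge2t_0.
\end{equation}

\subsection{Fluctuations of the kernel estimators}

Let $\xi_1,\dots,\xi_n$ be i.i.d.\ vectors in a Euclidean space, with $|\xi_1|\le b$ and $\E|\xi_1|^2\le\sigma^2$. For every $\ell\ge1$,
\begin{equation}\label{eq:moment}
\Big(\E\Big|\frac1n\sum_{i=1}^n(\xi_i-\E\xi_i)\Big|^\ell\Big)^{1/\ell}\le C_\ell\Big(\frac\sigma{\sqrt n}+\frac bn\Big),
\end{equation}
where $C_\ell$ does not depend on the dimension. This form of Rosenthal's inequality follows from \cite[Theorem 6.20]{LT}.

For the summands of $\hat g(u)$, both $b$ and $\sigma^2$ are $O(h^{-d})$. The summands of $\hat m(u)$ carry an additional factor $O(h)$. Hence, uniformly in $u\in B_{3r}$,
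\begin{equation}\label{eq:fluct}
\E|\hat g(u)-\E\hat g(u)|^\ell\lesssim_\ell h^{s\ell},\qquad\E|\hat m(u)-\E\hat m(u)|^p\lesssim h^{(s+1)p}.
\end{equation}
With \eqref{eq:bias_m}, this proves the bound on $\hat m$ in Proposition \ref{prop:flat}.

If $\hat g(u)<t_0$, then \eqref{eq:positive} shows that $|\hat g(u)-\E\hat g(u)|$ is at least $t_0$ and at least $|\hat g(u)|$. It follows that
\[
|\hat g|\,\ones\{\hat g<t_0\}\le t_0^{-1/s}\,|\hat g-\E\hat g|^{1+1/s}.
\]
By \eqref{eq:fluct} with $\ell=p(1+1/s)$, we get $\E\|\hat g\,\ones\{\hat g<t_0\}\|_p^p\lesssim h^{(s+1)p}$.

It remains to write $\hat g-\E\hat g$ as a divergence. The field $\Gamma(x)=x/(|\mathbb S^{d-1}|\,|x|^d)$, with $|\mathbb S^0|=2$, has divergence $\delta_0$. So every test function satisfies $\psi(u)=\int\nabla\psi(v)\cdot\Gamma(u-v)\dd v$. Let $\Gamma_h(x)=\int K(z)\Gamma(x+hz)\dd z$. Then $\int\psi\,(\hat g-\E\hat g)=\int\nabla\psi\cdot w_3$, where
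\[
w_3(v)=\frac1n\sum_{i=1}^n\big(\xi_i(v)-\E\xi_i(v)\big),\qquad\xi_i(v)=\ones_{A_i}\Gamma_h(U_i+V_i-v).
\]
Treating the cases $|x|\ge2h$ and $|x|<2h$ separately gives $|\Gamma_h(x)|\lesssim(h+|x|)^{1-d}$. Since $|V_i|\le h$, we get $|\xi_i(v)|\lesssim\ones_{A_i}(h+|U_i-v|)^{1-d}$. For $v\in B_{3r}$, we can thus apply \eqref{eq:moment} with $b\lesssim h^{1-d}$ and
\[
\sigma^2\lesssim\int_{B_{7r}}(h+|x|)^{2-2d}\dd x\lesssim\begin{cases}h^{2-d}&\text{if }d\ge3,\\\log(1/h)&\text{if }d=2,\\1&\text{if }d=1.\end{cases}
\]
As $h\ge n^{-1/(2s+d)}$, in all cases $\sigma/\sqrt n\lesssim a_n$ and $b/n\lesssim h^{2s+1}$. So $\E\|w_3\|_p^p\lesssim\eps^p$. In view of \eqref{eq:bias_g}, Proposition \ref{prop:flat} holds with $w=w_1+w_2+w_3$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We restore the index $j$ and set
\[
\Delta=\sum_{j=1}^N\big(\|\hat m_j\|_p+\|w_j\|_p+\|\hat g_j\ones\{\hat g_j<t_0\}\|_p\big),
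\]
where $w_j$ now denotes the field $w$ of the $j$th chart. Proposition \ref{prop:flat} gives $\E\Delta^p\lesssim\eps^p$. To prove (i), it suffices to show the deterministic inequality $W_p(\hat\mu_h,\mu)\lesssim\Delta$.

We first move the estimator onto $M$. Let $\lambda=\sum_j(\Phi_j)_\#(\omega_j(u)\dd u)$, which has the same mass as $\hat\lambda$. Sending $\hat\Phi_j(u)$ to $\Phi_j(u)$ gives
\begin{equation}\label{eq:move}
W_p^p(\hat\lambda,\lambda)\le\sum_j\int_{B_{3r}\cap\{\hat g_j\ge t_0\}}\hat g_j\,\Big|\frac{\hat m_j}{\hat g_j}\Big|^p\le t_0^{1-p}\sum_j\|\hat m_j\|_p^p\lesssim\Delta^p.
\end{equation}

Next we compare $\lambda$ with $\mu$. Let $\phi$ be a Lipschitz function on $M$. By Lemma \ref{lem:charts}, the function $\psi_j=(\chi_j\phi)\circ\Phi_j$, extended by zero, is a test function, and $\int\phi\dd\mu=\sum_j\int\psi_jg_j$. Therefore
\[
\int\phi\dd(\lambda-\mu)=\sum_j\int_{B_{3r}}(\phi\circ\Phi_j)\big(\omega_j-(\chi_j\circ\Phi_j)\,\hat g_j\big)+\sum_j\int_{B_{3r}}\nabla\psi_j\cdot w_j.
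\]
Since $\chi_j$ is $O(1)$-Lipschitz and bounded by $1$,
\[
|\omega_j-(\chi_j\circ\Phi_j)\,\hat g_j|\lesssim|\hat m_j|+|\hat g_j|\,\ones\{\hat g_j<t_0\},\qquad|\nabla\psi_j|\lesssim(|\phi|+|\nabla\phi|)\circ\Phi_j.
\]
H\"older's inequality now gives
\begin{equation}\label{eq:dual}
\Big|\int\phi\dd(\lambda-\mu)\Big|\lesssim\Delta\,\big(\|\phi\|_{L_{p^*}(M)}+\|\nabla\phi\|_{L_{p^*}(M)}\big).
\end{equation}

Taking $\phi=1$ shows that $\big||\lambda|-1\big|\lesssim\Delta$. If $|\lambda|<1/2$, then $\Delta\gtrsim1$ and \eqref{eq:trivial} suffices. Otherwise, let $\nu=\lambda/|\lambda|$. If $\int\phi\dd\mu=0$, then \eqref{eq:dual}, Lemma \ref{lem:charts}(iii) and $f\ge\fmin$ give
\[
\Big|\int\phi\dd(\nu-\mu)\Big|=\frac1{|\lambda|}\Big|\int\phi\dd(\lambda-\mu)\Big|\lesssim\Delta\,\|\nabla\phi\|_{L_{p^*}(\mu)}.
\]
The first and last expressions do not change when a constant is added to $\phi$. So Proposition \ref{prop:transport} applies, and $W_p(\nu,\mu)\lesssim\Delta$. By \eqref{eq:move}, also $W_p(\hat\mu_h,\nu)\lesssim\Delta$. This proves (i).

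For (ii), note that $n^{-(s+1)/(2s+d)}\lesssim a_n$ in every dimension. If $\gamma\lesssim(\log n/n)^{2/d}$, then $\gamma\le\kappa n^{-1/(2s+d)}$ once $n$ exceeds a constant, so (i) applies. Smaller values of $n$ are covered by \eqref{eq:trivial}. For the second choice of bandwidth, it remains to consider $h=\gamma/\kappa$. If $h\le1$, then $h^{s+1}\lesssim\gamma$ and we use (i). If $h>1$, then $\gamma\gtrsim1$ and we use \eqref{eq:trivial}. Item (iii) is proved in Appendix \ref{app:lower}.\qed

\appendix

\section{Geometric properties of the charts}\label{app:charts}

We prove Lemma \ref{lem:charts}. The radius $r$ is fixed in the proof of (ii), where the constants in $O(\cdot)$ do not depend on $r$. Write $X_i'=Y_i'+Z_i'$.

\medskip\noindent\textit{Proof of (i).} The manifold is covered by $O(1)$ balls of radius $r^2/2$ centered on it, and each has $\mu$-mass at least $c$ by \eqref{eq:volume}. With probability at least $1-Ce^{-cn}$, each of these balls contains some $Y_i'$. We work on this event. Every point of $M$ is then within $2r^2$ of a pilot point, hence within $r+2r^2<2r$ of some $x_j$. In particular, $\sum_j\theta_j\ge r$ on $M$. The points $Y_i'$ corresponding to the centers $x_j$ are $r/2$-separated, so $N\lesssim1$. The claims on $\chi_j$ follow.

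\medskip\noindent\textit{Proof of (ii).} Let $y\in M$ satisfy $|y-x_j|\le r^2$, and let $T=T_yM$. By \eqref{eq:federer}, every vector of $S_j$ is within $O(r^2)$ of $T$. For each unit vector $v\in T$, there is a pilot point within $2r^2$ of $\Psi_y(rv/2)=y+rv/2+O(r^2)$. So, for small $r$, the set $S_j$ contains a vector $rv/2+O(r^2)$.

At step $l\le d$ of the Gram--Schmidt procedure, choose such a $v$ orthogonal to $e_1,\dots,e_{l-1}$. This shows that the longest projection has length at least $r/4$. That projection has the form $a-\sum_{i<l}\langle a,e_i\rangle e_i$ with $a\in S_j$ and $|a|\le r$. Hence
\[
\dist(e_l,T)\le O(r)+4\sum_{i<l}\dist(e_i,T),
\]
and by induction $\dist(e_l,T)=O(r)$. The isometry $E:\R^d\to\R^D$ with columns $e_1,\dots,e_d$ thus satisfies $\pi_yE=E+O(r)$. Note that $P_jx=E^\top(x-x_j)$.

Define $\Theta(v)=\Psi_y(\pi_yEv)$ on $B_{8r}$. Then $\Theta(0)=x_j+O(r^2)$ and $d\Theta=E+O(r)$. So the map $H=P_j\circ\Theta$ satisfies $H(0)=O(r^2)$ and $dH=\id+O(r)$. For small $r$, it is a diffeomorphism onto its image, and the differentials of $H^{-1}$ up to order $k$ are $O(1)$. The image contains $B_{7r}$, because for $u\in B_{7r}$ the map $v\mapsto u+v-H(v)$ is a contraction of the closed ball of radius $15r/2$. Let $\Phi_j=\Theta\circ H^{-1}$ on $B_{7r}$. Then
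\[
P_j\circ\Phi_j=\id,\qquad d\Phi_j=E+O(r),\qquad\Phi_j(u)=x_j+Eu+O(r^2).
\]
The last two relations give the upper bounds on $\Jac\Phi_j$ and $|\Phi_j(u)-x_j|$. The lower bounds hold because $P_j$ is $1$-Lipschitz.

Finally, let $x\in M\cap\BB(x_j,7r)$, $u=P_jx$ and $b=x-\Phi_j(u)$. Then $E^\top b=0$ and $|b|\le15r$. By \eqref{eq:federer} at the point $\Phi_j(u)$, we have $b=d\Phi_j(u)v+O(|b|^2)$ for some $v\in\R^d$. Applying $E^\top$ gives $v=O(|b|^2)$. Hence $|b|=O(|b|^2)=O(r|b|)$, which forces $b=0$ for small $r$.

\medskip\noindent\textit{Proof of (iii).} Let $\Lambda=\|\nabla\phi\|_{L_{p^*}(M)}$ and $\Omega_j=M\cap\BB(x_j,3r)$, which is contained in $\Phi_j(B_{3r})$. We apply the Poincar\'e inequality on the Euclidean ball $B_{3r}$, valid for all exponents in $[1,\infty]$ \cite[Section 5.8.1]{Eva}, to $\phi\circ\Phi_j$. It gives numbers $c_j$ with $\|\phi-c_j\|_{L_{p^*}(\Omega_j)}\lesssim\Lambda$.

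If $\BB(x_i,2r)$ and $\BB(x_j,2r)$ meet at a point $y\in M$, then $\Omega_i\cap\Omega_j$ contains $M\cap\BB(y,r)$. This set has volume at least $c$, so $|c_i-c_j|\lesssim\Lambda$. Since $M$ is connected, any two indices are joined by a chain of at most $N$ such intersections. Therefore $\|\phi-c_1\|_{L_{p^*}(M)}\lesssim\Lambda$. If $\int\phi\dd\mu=0$, then also $|c_1|\le\int|\phi-c_1|\dd\mu\lesssim\Lambda$.\qed

\section{Proof of Proposition \ref{prop:transport}}\label{app:transport}

By Kantorovich duality \cite[Theorem 5.10]{Vil}, there are an optimal coupling $\pi$ of $\mu$ and $\nu$ and functions $\phi,\tilde\phi$ on $M$ such that
\[
\phi(x)+\tilde\phi(y)\le|x-y|^p\quad\text{on }M\times M,\qquad\text{with equality $\pi$-almost everywhere.}
\]
They can be taken Lipschitz, since the cost is Lipschitz on $M\times M$. Setting $y=x$ gives $\tilde\phi\le-\phi$.

At a pair $(x,y)$ where equality holds, $\phi(x')-\phi(x)\le|x'-y|^p-|x-y|^p$ for all $x'\in M$. By Rademacher's theorem, $\phi$ is differentiable $\mu$-almost everywhere. Hence $|\nabla\phi(x)|\le p|x-y|^{p-1}$ for $\pi$-almost every $(x,y)$, where the bound is read as $1$ if $p=1$. It follows that $\|\nabla\phi\|_{L_{p^*}(\mu)}\le pW_p^{p-1}(\mu,\nu)$, and
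\[
W_p^p(\mu,\nu)=\int\phi\dd\mu+\int\tilde\phi\dd\nu\le\int\phi\dd(\mu-\nu)\le p\Delta\,W_p^{p-1}(\mu,\nu).
\]
This proves the proposition.\qed

\section{Lower bound on the minimax risk}\label{app:lower}

We use Assouad's lemma in the following form, which follows from \cite[Theorem 2.12]{Tsy}. Let $(\mu_\sigma)_{\sigma\in\{-1,1\}^m}$ satisfy $W_p(\mu_\sigma,\mu_{\sigma'})\ge\alpha\,|\sigma-\sigma'|_H$, where $|\cdot|_H$ is the Hamming distance. Assume that the Kullback--Leibler divergence between the laws of the whole sample is at most $1/2$ whenever $|\sigma-\sigma'|_H=1$. Then every estimator has risk at least $m\alpha/8$ at some $\mu_\sigma$.

Let $\delta\le\delta_0$, where $\delta_0$ is a small constant. The image of a grid by one of the maps $\Psi_y$ provides $3\delta$-separated points $y_1,\dots,y_m\in M$, with $m\gtrsim\delta^{-d}$. The balls $\BB(y_i,\delta)$ are disjoint. After discarding half of them, we may assume that each meets $M$ in a set of volume $O(\delta^d)$.

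Fix a smooth function $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$, and unit vectors $v_i\in T_{y_i}M$. Let
\[
\psi_i(x)=\theta\Big(\frac{|x-y_i|^2}{\delta^2}\Big)\Big(\frac{\langle x-y_i,v_i\rangle}\delta-c_i\Big),
\]
where $c_i\in[-1,1]$ is chosen so that $\int_M\psi_i=0$. These functions have disjoint supports, and $\|d^l\psi_i\|\lesssim\delta^{-l}$ for $l\le k$. For $|v|\le\delta/(2L_k)$, we have $\psi_i(\Psi_{y_i}(v))=\langle v,v_i\rangle/\delta-c_i$. Hence $\delta^d\lesssim\int_M\psi_i^2\lesssim\delta^d$.

Let $\mu_\sigma$ have density $f_*+\eta\sum_i\sigma_i\psi_i$. The function $\sum_i\sigma_i\psi_i$ is bounded by $2$, and its $H^k_p(M)$ norm is $O(\delta^{-k})$. Its $\mathsf K$-functional is thus $O(\min(1,t\delta^{-k}))$, and its Besov norm is $O(\delta^{-s})$. So $\mu_\sigma\in\QQ^s(M)$ if $\eta\le c\delta^s$ with $c$ small.

The function $\delta\sum_i(\sigma_i-\sigma_i')\psi_i$ is $O(1)$-Lipschitz. Integrating it against $\mu_\sigma-\mu_{\sigma'}$ gives
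\[
W_p(\mu_\sigma,\mu_{\sigma'})\ge W_1(\mu_\sigma,\mu_{\sigma'})\gtrsim\eta\,\delta^{d+1}|\sigma-\sigma'|_H.
\]
For $|\sigma-\sigma'|_H=1$, bounding the Kullback--Leibler divergence of one observation by the $\chi^2$ divergence shows that the divergence of the sample is $O(n\eta^2\delta^d)$.

The minimax risk is therefore at least of order $\eta\delta$, provided that $\eta\le c\delta^s$ and $n\eta^2\delta^d\le c$. The choice $\delta=\delta_0n^{-1/(2s+d)}$, with $\eta$ a small multiple of $\delta^s$, gives $n^{-(s+1)/(2s+d)}$. The choice $\delta=\delta_0$, with $\eta$ a small multiple of $n^{-1/2}$, gives $n^{-1/2}$. This proves Theorem \ref{thm:main}(iii).\qed

\section{Existence of kernels satisfying Conditions $A$, $B$ and $C$}\label{app:kernel}

Let $\varrho$ be a smooth probability density supported in $B_{1/2}$. The form $(Q,Q')\mapsto\int QQ'\varrho$ is a scalar product on the polynomials of degree at most $3k$. Let $Q_0$ represent evaluation at $0$ for this scalar product. Then $K^0=Q_0\varrho$ satisfies Conditions $A$ and $B$. For $0<\eta<1$, let $\varrho_\eta=\eta^{-d}\varrho(\cdot/\eta)$ and
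\[
K=\varrho_\eta+K^0-K^0*\varrho_\eta.
\]
This kernel satisfies Condition $A$. It satisfies Condition $B$ because $\int Q\,(K^0*\varrho_\eta)=\int Q\varrho_\eta$ when $\deg Q\le3k$. Finally, $\int K_-\le\|K^0-K^0*\varrho_\eta\|_{L_1}$ tends to $0$ with $\eta$, so Condition $C$ holds for small $\eta$.\qed

\end{document}
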